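# Uniqueness and Global Stability of Shock Diffraction by Convex Cornered Wedges for the Nonlinear Wave System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the self-similar pattern of shock diffraction at a convex corner is the one selected by the time-dependent equations. For the nonlinear wave system, this pattern was constructed by Chen, Deng, and Xiang. For every wedge angle, shock strength, and adiabatic exponent, we prove that it obeys the same one-sided inequality as a centered rarefaction wave: $tc$ is nondecreasing in time, where $c$ is the sound speed. We deduce that it is the only weak solution of the initial-boundary value problem for which $t^2c$ is nondecreasing. It also attracts, at an algebraic rate, every finite-energy perturbation for which $t^\kappa c$ is nondecreasing for some $\kappa<3$. The perturbation may be arbitrarily large, and the wedge may be changed arbitrarily in a bounded set. The key step is a sign identity on the curved transonic shock.

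## 1. Introduction

The study of a plane shock diffracted by a convex corner goes back to Lighthill [14]. The rigorous theory of this problem, like that of shock reflection, concerns self-similar solutions. A main reason for constructing them is the expectation that they are the global attractors of general solutions; see Chen–Feldman [5]. This paper addresses that expectation for the nonlinear wave system
$$
\rho_t+\operatorname{div}\mathbf m=0,\qquad \mathbf m_t+\nabla p(\rho)=0,\qquad \mathbf x\in\mathbb R^2, \tag{1.1}
$$
where
$$
p(\rho)=\rho^\gamma/\gamma,\qquad c^2(\rho)=\rho^{\gamma-1},\qquad \gamma>1 .
$$

Fix $\rho_1>\rho_0>0$ and $\theta_w\in(-\pi,0)$. The gas occupies the sector $D=\{\theta_w<\theta<\pi\}$, where $\theta$ is the polar angle. Write $U=(\rho,\mathbf m)$, $p_i=p(\rho_i)$, $c_i=c(\rho_i)$, and
$$
U_0=(\rho_0,0,0),\qquad U_1=(\rho_1,m_1,0),\qquad m_1=\sqrt{(p_1-p_0)(\rho_1-\rho_0)} .
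$$

**Problem 1 (Initial-Boundary Value Problem).** *Solve (1.1) in $(0,\infty)\times D$, with $\mathbf m\cdot\mathbf n=0$ on $\partial D$, and with initial state $U_1$ in $\{\pi/2<\theta<\pi\}$ and $U_0$ in the rest of $D$.*

Chen–Deng–Xiang [3] constructed a solution $\bar U(\mathbf x/t)$ with a curved transonic shock and a sonic arc. Their work leaves two questions open. Is $\bar U$ the only admissible solution of Problem 1? Does it reappear at large times if the flow or the corner is altered?

We take as admissibility condition a one-sided inequality of the kind introduced by Oleinik [17] for the one-dimensional $p$-system:
$$
t\longmapsto t^\kappa c(\rho(t,\mathbf x))\quad\text{is nondecreasing.} \tag{$E_\kappa$}
$$
It permits any number of compressive shocks, of any strength and shape, and restricts only the rate of expansion. It becomes weaker as $\kappa$ increases. In a centered rarefaction wave $c=|x_1|/t$, so the natural exponent is $\kappa=1$.

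We prove that $\bar U$ satisfies $(E_1)$, is unique under $(E_2)$, and is a global attractor under $(E_\kappa)$ for every $\kappa<3$. The competing solutions need not be self-similar, piecewise smooth, or close to $\bar U$.

There are two difficulties. The first is that stability on infinite time intervals depends on the numerical size of $r\partial_r c/c$ for $\bar U$. The Lipschitz estimates in [3] do not control this size, and $\bar U$ is not a perturbation of an explicit solution. We apply Kato's inequality [12] to the solution of the linearized equation generated by the scaling symmetry of the pressure law. The use of homogeneity to obtain a one-sided bound is in the spirit of Aronson–Bénilan [1]. Here, however, the symmetry does not preserve the free boundary problem. The main new observation is that the resulting flux through a convex shock has a sign, up to a tangential derivative, for all values of the parameters (Lemma 3.1).

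The second difficulty is to compare solutions whose shocks are unrelated. We estimate antiderivatives with weight $1/p'$, a device familiar from one-dimensional shock stability [16]. Integrating the pressure against $t\,dt$ produces enough damping to absorb the expansion allowed by $(E_2)$.

The scope of the result is as follows. It concerns (1.1), and not the Euler equations. The stability statements apply to every solution satisfying $(E_\kappa)$, but we do not prove global existence in this class for perturbed data. Condition $(E_\kappa)$ is not a consequence of the energy inequality: it excludes centered waves born at positive times. For convergence, we require it only from some time $t_0$ onward.

We now recall related work. For potential flow, Chen–Feldman [4] constructed regular shock reflections. Chen–Feldman–Xiang [7] treated their uniqueness and stability within a class of self-similar configurations, and Chen–Feldman–Hu–Xiang [6] showed that the diffraction problem has no regular solution. In the time-dependent setting, Majda [15] and Fang–Huang–Xiang–Xiao [9] give short-time results for shock fronts.

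For the isentropic Euler equations, the entropy inequality does not give uniqueness even for planar Riemann data [8]. Chen–Cheng–Vasseur–Wang [2] recently selected weak planar shocks among inviscid limits with nearly planar data. For multidimensional scalar laws, Oleinik's condition was studied by Hoff [11]. We know of no published uniqueness or large-time stability theorem for the time-dependent diffraction problem.

Section 2 formulates the problem and states the main theorem. Section 3 proves the one-sided estimate, §4 proves uniqueness and stability, and §5 treats the large-time behavior. Section 6 records a consequence for the linearized problem. A regularity lemma is proved in the Appendix.

## 2. Mathematical Formulation and Main Theorem

### 2.1. Weak solutions

A *local modification* of $D$ is a connected Lipschitz domain $D'$ such that $D'\setminus B_R=D\setminus B_R$ for some ball $B_R$ centered at the corner $O$. Throughout, $L^2_{loc}$ means square integrable on bounded sets.

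**Definition 2.1.** A *weak solution in $D'$ for $t\ge t_0$* is a pair $U=(\rho,\mathbf m)$, with $0\le\rho\in L^\infty$ and $\mathbf m\in L^\infty_{loc}([t_0,\infty);L^2_{loc})$, such that for all $t\ge t_0$ and $\phi\in C_c^\infty(\mathbb R^2)$,
$$
\int_{D'}(\rho(t)-\rho(t_0))\phi=\int_{t_0}^t\!\!\int_{D'}\mathbf m\cdot\nabla\phi,\qquad
\mathbf m(t)=\mathbf m(t_0)-\nabla\!\int_{t_0}^tp(\rho)\,ds . \tag{2.1}
$$
The second identity is understood in distributions. The solution *satisfies* $(E_\kappa)$ if $s^\kappa c(\rho(s))\le t^\kappa c(\rho(t))$ a.e. whenever $t_0\le s<t$. It *solves Problem 1* if $D'=D$, $t_0=0$, $U(0)$ is the prescribed state, and $U(t)\to U(0)$ in $L^2_{loc}$ as $t\to0$.

### 2.2. The shock diffraction solution

Let $(r,\theta)$ be the polar coordinates of $\boldsymbol\xi=\mathbf x/t$, and set
$$
\sigma^2(\rho)=\frac{p(\rho)-p_0}{\rho-\rho_0},\qquad \theta_1=\arccos\frac{\sigma(\rho_1)}{c_1}.
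$$
We use the following result. It is contained in Theorems 2.1 and 7.1 and Lemmas 3.6, 4.1, 4.4, and 5.5 of [3], in the arXiv numbering.

**Theorem 2.2 (Chen–Deng–Xiang).** *There is a self-similar weak solution $\bar U=(\bar\rho,\bar{\mathbf m})$ of (1.1), satisfying the slip condition, with the following structure. A domain $\Omega\subset D$ is bounded by the two walls and by*
$$
\Gamma_{shock}=\{r=r_s(\theta),\ \theta_w<\theta<\theta_1\},\qquad
\Gamma_{sonic}=\{r=c_1,\ \theta_1<\theta<\pi\}.
$$
*Outside $\Omega$, $\bar U=U_1$ in $\{\theta>\theta_1,\ \xi_1<\sigma(\rho_1)\}$ and $\bar U=U_0$ elsewhere. Let $P_1$ and $P_2$ be the endpoints of $\Gamma_{shock}$ at $\theta_1$ and $\theta_w$. For some $\alpha\in(0,1)$:*

**(D1)** *$r_s\in C^{2,\alpha}([\theta_w,\theta_1))\cap C^{1,1}([\theta_w,\theta_1])$, $r_s(\theta_1)=c_1$, $r_s'(\theta_w)=0$, and*
$$
r_s'=r_s\sqrt{r_s^2-\sigma^2(\bar\rho)}\,/\,\sigma(\bar\rho).
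$$
*The shock is convex: $r_s^2+2r_s'^2-r_sr_s''\ge0$.*

**(D2)** *$\bar\rho\in C^{2,\alpha}(\Omega)\cap C^\alpha(\overline\Omega)$ solves $\Delta p(\bar\rho)=(r^2\bar\rho_r)_r$, with $\bar\rho_\theta=0$ on the walls and $\bar\rho=\rho_1$ on $\Gamma_{sonic}$. Moreover, $\rho_0<\bar\rho\le\rho_1$ in $\overline\Omega$, and $c(\bar\rho)>r$ in $\overline\Omega\setminus\overline{\Gamma_{sonic}}$.*

**(D3)** *$\bar\rho|_\Omega$ is Lipschitz near $\overline{\Gamma_{sonic}}$, including $P_1$. It is $C^1$ up to $\overline{\Gamma_{sonic}}\setminus\{P_1\}$, where $\partial_rc^2(\bar\rho)=c_1$.*

Any solution with these properties is called a *shock diffraction solution*. The next lemma is proved in the Appendix.

**Lemma 2.3.** *The density $\bar\rho$ is smooth in $\Omega$ and up to the open wall segments, and it is $C^{1,\alpha}$ up to $\Gamma_{shock}\cup\{P_2\}$. Near $O$,*
$$
|\bar\rho-\bar\rho(O)|+r|\nabla\bar\rho|\le Cr^\alpha . \tag{2.2}
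$$

Since $r\bar{\mathbf m}_r=\nabla p(\bar\rho)$, it follows that $\bar{\mathbf m}=O(r^{\alpha-1})$ near $O$. Hence $\bar{\mathbf m}\in L^2_{loc}$, there is no mass flux through the corner, and $\bar U(\mathbf x/t)$ solves Problem 1 in the sense of Definition 2.1.

### 2.3. Rankine–Hugoniot conditions on the diffracted shock

In this subsection and in §3, we omit the bars. We use the coordinates $(z,\theta)$, with $z=\log r$, and set
$$
u=\log c^2,\quad K=u_z,\quad M=\frac{r^2}{c^2},\quad N=1-M,\quad \Pi=p-p_0,\quad a=\frac{\gamma}{\gamma-1}>1 .
$$
The equation in (D2) takes the three equivalent forms
$$
p_{zz}+p_{\theta\theta}=e^{2z}(\rho_{zz}+\rho_z), \tag{2.3}
$$
$$
(N\Pi_z)_z+\Pi_{\theta\theta}+M\Pi_z=0, \tag{2.4}
$$
$$
NK_z+u_{\theta\theta}+a(NK^2+u_\theta^2)+MK(K-1)=0 . \tag{2.5}
$$
On the shock, a prime denotes the total derivative in $\theta$. Put
$$
\ell=\frac{r_s'}{r_s}\ge0,\qquad T=N+\ell^2,\qquad g=\frac{3\ell^2-N}{T}\in[-1,3].
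$$
Thus $f'=\ell f_z+f_\theta$, the outward normal element is $(1,-\ell)\,d\theta$, and
$$
1+\ell^2=\frac{r^2}{\sigma^2},\qquad 4\ell^2=T(1+g),\qquad 4N=T(3-g). \tag{2.6}
$$

We also need the inequality
$$
\mu:=\frac{d\log\sigma^2}{du}\ge\frac12 . \tag{2.7}
$$
To prove it, let $h=\frac12(u-\log c_0^2)>0$. Then $\sigma^2$ is a constant multiple of $e^{u/2}\sinh(ah)/\sinh((a-1)h)$. The quotient of hyperbolic sines increases with $h$, because $s\mapsto s\coth(sh)$ is increasing.

Finally, define the normalized curvature $k$ by
$$
\ell'=(1+\ell^2)(1-\mu k). \tag{2.8}
$$
The convexity in (D1) reads $\ell'\le1+\ell^2$, that is, $k\ge0$.

**Lemma 2.4.** *On $\Gamma_{shock}$,*
$$
u'=2\ell k,\qquad K=gk,\qquad u_\theta=\ell(2-g)k,\qquad N'=2\ell M(k-1). \tag{2.9}
$$
*Moreover, $u$ is $C^2$ up to the part of $\Gamma_{shock}$ where $\ell>0$.*

*Proof.* Differentiate $\log(1+\ell^2)=2z-\log\sigma^2$ along the shock and use (2.8). This gives $u'=2\ell k$. The formula for $N'$ then follows from $M=e^{2z-u}$.

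The initial momentum is $-\nabla\Psi^0$, where $\Psi^0=-m_1x_1$ in the second quadrant and $\Psi^0=0$ in the rest of $D$. By (2.1), $\mathbf m=-\nabla\Psi$, with
$$
\Psi=\Psi^0+\int_0^t\Pi\,ds=t\varphi(\mathbf x/t).
$$
The equations $\Psi_t=\Pi$ and $\rho_t=\Delta\Psi$ become
$$
\varphi-\varphi_z=\Pi,\qquad \varphi_{zz}+\varphi_{\theta\theta}=-M\Pi_z\qquad\text{in }\Omega .
$$
Also $\varphi=0$ on $\Gamma_{shock}$. By Lemma 2.3 and Schauder theory, $\varphi$ is $C^2$ up to $\Gamma_{shock}$. On the shock we therefore have
$$
\varphi_z=-\Pi,\qquad \varphi_\theta=\ell\Pi,\qquad
\varphi_{z\theta}=\ell\Pi-\Pi_\theta,\qquad \varphi_{\theta\theta}=\Pi+N\Pi_z .
$$
Insert these in $(\ell\Pi)'=\ell\varphi_{z\theta}+\varphi_{\theta\theta}$, and use $\Pi_\theta=\Pi'-\ell\Pi_z$. The result is
$$
T\Pi_z=2\ell\Pi'-(1+\ell^2)\mu k\,\Pi .
$$
From the definition of $\sigma$, $\mu\Pi=(1-\sigma^2/c^2)\,d\Pi/du$. From (2.6), $(1+\ell^2)(1-\sigma^2/c^2)=T$. Hence $TK=(4\ell^2-T)k$, which is $K=gk$. Then $u_\theta=u'-\ell K=\ell(2-g)k$.

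In particular, $\ell(2-g)u_z-gu_\theta=0$, which is the boundary condition used in [3]. Its coefficients are $C^{1,\alpha}$, and their scalar product with $(1,-\ell)$ is $2\ell$. So the condition is oblique where $\ell>0$. The last assertion follows by applying the Schauder theory for oblique problems [10, §6.7], [13] to (2.5). ∎

### 2.4. Main theorem

We write $\bar U(t)$ for $\bar U(\cdot/t)$, and $\bar p=p(\bar\rho)$.

**Theorem 2.5 (Main Theorem).** *Let $\gamma>1$, $\rho_1>\rho_0>0$, and $\theta_w\in(-\pi,0)$ be arbitrary, and let $\bar U$ be a shock diffraction solution.*

**(i) One-sided estimate.** *We have $r\,\partial_rc(\bar\rho)\le c(\bar\rho)$ in $\Omega$, and $\bar U$ satisfies $(E_1)$.*

**(ii) Uniqueness.** *$\bar U$ is the only weak solution of Problem 1 that satisfies $(E_2)$.*

**(iii) Stability.** *If $U$ is a weak solution in $D$ for $t\ge t_0>0$ satisfying $(E_2)$, then for all $t\ge t_0$,*
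$$
\Big\|\frac1{t^2}\int_{t_0}^ts\,(p(\rho)-\bar p)\,ds\Big\|_{L^2(D)}
+\Big\|\frac1t\int_{t_0}^t(\mathbf m-\bar{\mathbf m})\,ds\Big\|_{L^2(D)}
\le C\log\frac t{t_0}\;\|U(t_0)-\bar U(t_0)\|_{L^2(D)} .
$$
*The constant $C$ depends only on $\gamma$, $\rho_0$, $\rho_1$, and $\|\rho\|_\infty$.*

**(iv) Global attraction.** *Let $U$ be a weak solution for $t\ge t_0>0$ in a local modification $D'$. Assume $(E_\kappa)$ for some $\kappa<3$, and assume $U(t_0)-\bar U(t_0)\in L^2(D\setminus B_R)$. Let $0<\lambda<\min\{\alpha,3-\kappa\}$ and $L>0$. Then, as $t\to\infty$,*
$$
\int_{D\cap\{R/t<|\boldsymbol\xi|<L\}}|\rho(t,t\boldsymbol\xi)-\bar\rho(\boldsymbol\xi)|\,d\boldsymbol\xi=O(t^{-\lambda/2}), \tag{2.10}
$$
$$
\frac1t\,\Big\|\frac1t\int_{t_0}^t(\mathbf m-\bar{\mathbf m})\,ds\Big\|_{L^2(D\setminus B_{3R})}=O(t^{-\lambda}). \tag{2.11}
$$
*If $D'=D$, then $\alpha$ may be replaced by $1$.*

Theorem 2.5 has the following consequences.

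(a) The shock diffraction solution is unique, since any two satisfy $(E_1)$. Its pseudo-Mach number $r/c$ is nondecreasing along every ray.

(b) Under $(E_2)$, self-similarity, the absence of further shocks, and the subsonic character of the flow in $\Omega$ are all consequences of the equations.

(c) The $L^2$ norm in $\boldsymbol\xi$ is $t^{-1}$ times the $L^2$ norm in $\mathbf x$. So (iii) is a decay estimate of order $t^{-1}\log t$ in the self-similar plane, and it is linear in the size of the perturbation.

(d) Rounding the corner, or placing bounded obstacles near it, does not change the limiting pattern of the solutions in (iv).

## 3. Proof of Theorem 2.5: The One-Sided Estimate

The inequality in (i) is $K\le2$. Set
$$
\zeta=K-2,\qquad V=\rho^\gamma\zeta=e^{au}\zeta .
$$

### 3.1. The equation for $V$

If $\rho$ solves (2.3), so does $e^{-2h/(\gamma-1)}\rho(z+h,\theta)$ for every $h$. At $h=0$, the $h$-derivatives of the density and the pressure are $\rho\zeta/(\gamma-1)$ and $V/(\gamma-1)$. Since $e^{2z}\rho\zeta=MV$, differentiation of (2.3) gives
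$$
V_{zz}+V_{\theta\theta}=(\partial_z^2-3\partial_z+2)(MV).
$$
Equivalently,
$$
\operatorname{div}_{(z,\theta)}F=2MV,\qquad F:=\big((NV)_z+3MV,\ V_\theta\big). \tag{3.1}
$$
Using $N_z=M\zeta$, we can write
$$
e^{-au}F=(NK_z,\ K_\theta)+\zeta\,\big(aNK+M(K+1),\ au_\theta\big). \tag{3.2}
$$
On the walls $u_\theta=K_\theta=0$, so $F$ has no flux through them.

### 3.2. The flux through the shock

At a point of $\Gamma_{shock}$ where $K>0$, Lemma 2.4 and $k\ge0$ give $g>0$, and hence $\ell>0$. Near such a point, $u$ is $C^2$ up to the shock, and on the shock
$$
u_\theta=BK,\qquad B:=\frac{\ell(2-g)}{g}=\frac{\ell(3N-\ell^2)}{3\ell^2-N}.
$$

**Lemma 3.1.** *At every point of $\Gamma_{shock}$ where $K\ge2$,*
$$
F\cdot(1,-\ell)+(BV)'\ \le\ 2e^{au}\,\frac{N-5}{g^3}\ <\ 0 .
$$

*Proof.* We divide the proof into three steps.

1\. Put $A=-aK(N+B^2)-M(K-1)$. Equation (2.5) reads $u_{\theta\theta}=-NK_z+KA$. Since $(BK)'=(u_\theta)'=\ell K_\theta+u_{\theta\theta}$, we obtain
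$$
NK_z-\ell K_\theta=KA-(B\zeta)'-2B' .
$$
Also, since $u'=K(\ell+B)$,
$$
e^{-au}(BV)'=(B\zeta)'+aKB(\ell+B)\zeta .
$$
Combine these two identities with (3.2):
$$
\begin{aligned}
e^{-au}\big(F\cdot(1,-\ell)+(BV)'\big)
&=KA-2B'+\zeta\big(aK(N+B^2)+M(K+1)\big)\\
&=KA-2B'+\zeta(2M-A)\\
&=2J,
\end{aligned}
$$
where
$$
J=A+M\zeta-B'=-M-aK(N+B^2)-B' .
$$

2\. We compute $J$. By (2.6),
$$
g^2(N+B^2)=\frac T4\Big((3-g)g^2+(1+g)(2-g)^2\Big)=T .
$$
As a function of $(\ell,N)$, $B$ has the derivatives
$$
B_\ell=-\frac3{g^2},\qquad B_N=\frac{8\ell^3}{g^2T^2}.
$$
Therefore (2.6), (2.8), and (2.9) give
$$
-g^2B'=3(1+\ell^2)(1-\mu k)+M(1+g)^2(1-k).
$$
Since $gk=K$, we conclude that
$$
g^3J=-Mg^3-aKTg+3(1+\ell^2)(g-\mu K)+M(1+g)^2(g-K). \tag{3.3}
$$

3\. We now use $g>0$, $K\ge2$, $a>1$, and $\mu\ge\frac12$. Note that $(1+g)^2(g-2)=g^3-3g-2$, that $1+\ell^2-M=T$, and that $Tg=3\ell^2-N$. Thus (3.3) yields
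$$
\begin{aligned}
g^3J&\le-2Tg+3(1+\ell^2)(g-1)-M(3g+2)\\
&=Tg-3(1+\ell^2)-2M\\
&=N-5 .
\end{aligned}
$$
Since $N<1$, the lemma follows. ∎

### 3.3. The shock near $P_1$

The tangential derivative in Lemma 3.1 could contribute an endpoint term at $P_1$, where $\nabla\rho$ has no limit. The next lemma rules this out. Let $d=\log c_1-z$. By (D2) and (D3), near $\overline{\Gamma_{sonic}}$,
$$
0\le N\le2d,\qquad |\nabla u|\le C,\qquad |p-p_1|\le Cd . \tag{3.4}
$$

**Lemma 3.2.** *For small $\varepsilon>0$,*
$$
\int_{\Gamma_{shock}\cap\{\varepsilon<d<2\varepsilon\}}k\,d\theta\le C\varepsilon^{3/2}.
$$

*Proof.* Choose smooth cutoffs $\eta(z)$ and $\omega(\theta)$ with values in $[0,1]$ as follows.

- $\eta$ is supported in $\{\varepsilon/2<d<3\varepsilon\}$, equals $1$ on $\{\varepsilon\le d\le2\varepsilon\}$, and satisfies $|\eta_z|\le C/\varepsilon$.
- $\omega=1$ for $\theta\le\theta_1+\sqrt\varepsilon$, $\omega=0$ for $\theta\ge\theta_1+2\sqrt\varepsilon$, and $|\omega_{\theta\theta}|\le C/\varepsilon$.

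The function $r_s$ is nondecreasing, and $\ell(\theta_1)>0$ because $\sigma(\rho_1)<c_1$. So the support of $\eta\omega$ in $\Omega$ has area $O(\varepsilon^{3/2})$. Multiply (2.4) by $\eta\omega$ and integrate by parts, twice in $\theta$:
$$
\int_{\Gamma_{shock}}(N\Pi_z-\ell\Pi_\theta)\,\eta\,d\theta
=\int_\Omega\big(N\Pi_z\eta_z\omega-(p-p_1)\eta\,\omega_{\theta\theta}-M\Pi_z\eta\omega\big)\,dz\,d\theta .
$$
By (3.4), the integrand on the right is bounded independently of $\varepsilon$. On the left, (2.9) gives
$$
N\Pi_z-\ell\Pi_\theta=\frac{d\Pi}{du}\,(\ell^2-N)\,k .
$$
The coefficient of $k$ has a positive limit at $P_1$, and $k\ge0$. The estimate follows. ∎

**Remark 3.3.** Thus the curvature tends to zero in the mean at $P_1$. It cannot have the positive one-sided limit mentioned in comment (b) after Theorem 2.1 of [3]. That comment is not used here.

### 3.4. Completion of the proof of (i)

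First, $\zeta<0$ near $O$, by (2.2). Near $P_2$ we have $g<0$, so $K\le0$ on the shock there. Since $K$ is continuous up to $P_2$, also $\zeta<0$ near $P_2$.

Let $\eta(z)\in[0,1]$ now be a cutoff that vanishes for $d\le\varepsilon$, equals $1$ for $d\ge2\varepsilon$, and satisfies $\varepsilon|\eta_z|+\varepsilon^2|\eta_{zz}|\le C$. The set $\{\zeta\ge0\}\cap\operatorname{supp}\eta$ is compact in $\overline\Omega$ and avoids all its corners. By Lemmas 2.3 and 2.4, $u$ is $C^2$ up to the boundary near this set. On its intersection with the shock, $g$ has a positive lower bound.

Let $H_\delta(s)=\min\{s_+/\delta,1\}$. Multiplying (3.1) by $\eta H_\delta(\zeta)$ gives
$$
\int_{\Gamma_{shock}}\eta H_\delta(\zeta)\,F\cdot(1,-\ell)\,d\theta
=\int_\Omega\Big(2MV\eta H_\delta(\zeta)+\eta H_\delta'(\zeta)\,F\cdot\nabla\zeta+\eta_zH_\delta(\zeta)\big((NV)_z+3MV\big)\Big).
$$
By (3.2), the middle term on the right is at least
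$$
-C(\varepsilon)\int_{\{0<\zeta<\delta\}}\eta|\nabla\zeta|,
$$
which tends to zero with $\delta$. Let $\delta\to0$ and apply Lemma 3.1:
$$
2\int_\Omega MV_+\eta\le-\int_{\Gamma_{shock}}\eta\,(BV_+)'\,d\theta-\int_\Omega\eta_z\big((NV_+)_z+3MV_+\big).
$$
Here $BV_+$ is defined to be zero where $V\le0$, and it is Lipschitz on the support of $\eta$. Integration by parts yields
$$
2\int_\Omega MV_+\eta\le\int_{\Gamma_{shock}}(\ell B-N)\,\eta_zV_+\,d\theta+\int_\Omega(N\eta_{zz}-3M\eta_z)V_+ . \tag{3.5}
$$

Both terms on the right of (3.5) tend to zero with $\varepsilon$.

For the first, $g\to3$ at $P_1$, so $B$ is bounded there. Also $V_+\le CK_+\le Ck$. By Lemma 3.2, this term is $O(\sqrt\varepsilon)$.

By (3.4), the second is at most
$$
C\varepsilon^{-1}\,\big|\Omega\cap\{\varepsilon<d<2\varepsilon,\ K>2\}\big| .
$$
By (D3), $K\to1$ on $\overline{\Gamma_{sonic}}\setminus\{P_1\}$. Hence, for any fixed $\beta>0$ and all small $\varepsilon$, this set lies in $\{|\theta-\theta_1|<\beta\}$. Its area is therefore $o(\varepsilon)$.

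It follows that $\int_\Omega MV_+=0$, that is, $K\le2$ in $\Omega$.

Thus $c/r$ is nonincreasing along each ray in $\Omega$. The same is true in the constant states. In the outward direction, $c$ is continuous across $\Gamma_{sonic}$ and jumps downward across both the incident and the diffracted shock. So $c/r$ is nonincreasing along every entire ray. Since $t\,c(\bar\rho(\mathbf x/t))=|\mathbf x|\,c/r$, this is $(E_1)$. ∎

## 4. Proof of Theorem 2.5: Uniqueness and Stability

From now on, derivatives are taken in $(t,\mathbf x)$. For a vector field $\mathbf Z$ on $D'$, the statement $\operatorname{div}\mathbf Z=f$ includes the slip condition. It means that $\int\mathbf Z\cdot\nabla\phi=-\int f\phi$ for all $\phi\in C_c^\infty(\mathbb R^2)$. By density, the identity then holds for all $\phi\in H^1(D')$ with bounded support.

### 4.1. An energy estimate with a discontinuous coefficient

**Lemma 4.1.** *Let $\kappa\ge2$ and $0<t_1<t_2$. Assume that $0<b_0\le b(t,\mathbf x)\le b_0^{-1}$, and that $t^{-2\kappa}b$ is nonincreasing in $t$. Let $q$ and $\mathbf Z$ be Lipschitz on $[t_1,t_2]$ with values in $L^2_{loc}$, and suppose that*
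$$
b\,q_t=t^2\operatorname{div}\mathbf Z+tf,\qquad t^2\mathbf Z_t=\nabla q+\mathbf G, \tag{4.1}
$$
*with $f,\mathbf G\in L^\infty(t_1,t_2;L^2(D'))$. Put $X=(t^{-2}q,\mathbf Z)$. Then, for every $L>0$ and with $L'=L+1+t_2/\sqrt{b_0}$,*
$$
t_2^{2-\kappa}\|X(t_2)\|_{L^2(D'\cap B_L)}
\le Ct_1^{2-\kappa}\|X(t_1)\|_{L^2(D'\cap B_{L'})}
+C\int_{t_1}^{t_2}t^{2-\kappa}\Big(\frac{\|f\|_{L^2}}{t}+\frac{\|\mathbf G\|_{L^2}}{t^2}\Big)dt ,
$$
*where $C$ depends only on $b_0$.*

*Proof.* Let $\omega=\min\{1,(L'-|\mathbf x|-t/\sqrt{b_0})_+\}$, so that $\omega_t=-|\nabla\omega|/\sqrt{b_0}$. The second equation in (4.1) shows that $q\omega\in H^1(D')$ for a.e. $t$. Test the first equation with $2t^{-2\kappa}q\omega$, and substitute $\nabla q$ from the second:
$$
\int\omega\Big(t^{-2\kappa}b\,(q^2)_t+t^{4-2\kappa}(|\mathbf Z|^2)_t\Big)
=-2t^{2-2\kappa}\!\int q\,\mathbf Z\cdot\nabla\omega
+2t^{4-2\kappa}\!\int\omega\Big(\frac{fq}{t^3}+\frac{\mathbf G\cdot\mathbf Z}{t^2}\Big).
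$$
For a.e. $\mathbf x$, the functions $q$ and $\mathbf Z$ are absolutely continuous in $t$, and the weights $t^{-2\kappa}b$ and $t^{4-2\kappa}$ are nonincreasing. When we integrate by parts in time, the derivatives of these weights are nonpositive measures and can be discarded. The terms containing derivatives of $\omega$ have the sign
$$
\omega_t\big(t^{-2\kappa}bq^2+t^{4-2\kappa}|\mathbf Z|^2\big)+2t^{2-2\kappa}|q|\,|\mathbf Z|\,|\nabla\omega|\le0 .
$$
Therefore the continuous function $y(t)=t^{2-\kappa}\|\sqrt\omega\,X(t)\|_{L^2}$ satisfies
$$
y(t)^2\le Cy(t_1)^2+C\int_{t_1}^ts^{2-\kappa}\Big(\frac{\|f\|_{L^2}}s+\frac{\|\mathbf G\|_{L^2}}{s^2}\Big)y(s)\,ds .
$$
Taking the maximum over $t\in[t_1,t_2]$ proves the lemma. ∎

### 4.2. The integrated equations

For a weak solution defined for $t\ge t_0$, set
$$
Q=\int_{t_0}^ts\,p(\rho)\,ds,\qquad \mathbf Y=-\int_{t_0}^t\mathbf m\,ds .
$$
By (2.1),
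$$
\rho=\rho(t_0)+\operatorname{div}\mathbf Y,\qquad t\mathbf Y_t-\mathbf Y=\nabla Q-t_0\mathbf m(t_0). \tag{4.2}
$$
Define $\bar Q$ and $\bar{\mathbf Y}$ in the same way from $\bar U$. When $D'=D$, put
$$
q=Q-\bar Q,\qquad \mathbf Z=\frac{\mathbf Y-\bar{\mathbf Y}}t,\qquad
\frac1b=\int_0^1\big((1-s)\bar\rho+s\rho\big)^{\gamma-1}ds . \tag{4.3}
$$
Then $\rho-\bar\rho=b\,(p(\rho)-\bar p)$. Subtracting the two copies of (4.2), we obtain (4.1) exactly, with
$$
f=\rho(t_0)-\bar\rho(t_0),\qquad \mathbf G=-t_0\big(\mathbf m(t_0)-\bar{\mathbf m}(t_0)\big). \tag{4.4}
$$
The coefficient $b$ satisfies
$$
\rho_0^{\gamma-1}/\gamma\le 1/b\le\max\{\rho_1,\|\rho\|_\infty\}^{\gamma-1}.
$$
Suppose that $U$ satisfies $(E_\kappa)$ with $\kappa\ge2$. By part (i), so does $\bar U$. Thus $t^{2\kappa/(\gamma-1)}\rho$ and $t^{2\kappa/(\gamma-1)}\bar\rho$ are both nondecreasing. By (4.3), $t^{2\kappa}/b$ is nondecreasing as well, and Lemma 4.1 applies.

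### 4.3. Proof of (ii) and (iii)

For (ii), take $t_0=0$ and $\kappa=2$. Then $f=0$ and $\mathbf G=0$. Both solutions attain the same data strongly, so $X(t_1)\to0$ in $L^2_{loc}$ as $t_1\to0$. Lemma 4.1 gives $q=0$ and $\mathbf Z=0$. Differentiating in time, we conclude that $U=\bar U$.

For (iii), take $t_1=t_0$ and $\kappa=2$. Then $X(t_0)=0$, and (4.4) gives
$$
t^{-1}\|f\|_{L^2}+t^{-2}\|\mathbf G\|_{L^2}\le 2t^{-1}\|U(t_0)-\bar U(t_0)\|_{L^2}.
$$
Letting $L\to\infty$ in Lemma 4.1 proves (iii). ∎

## 5. Proof of Theorem 2.5: Large-Time Behavior

We prove (iv) in three steps. Increasing $\kappa$ if necessary, we may assume that $2\le\kappa<3$. Constants may now depend on $U$, $D'$, $t_0$, $\lambda$, and $L$.

**Step 1. Transfer of $\bar U$ to $D'$.** Choose $\chi\in C_c^\infty(B_{3R})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2R}$. Put $p_*=p(\bar\rho(O))$ and $Q_*=\frac12(t^2-t_0^2)p_*$. On $D'$, define $\tilde\rho$ and $\tilde Q$ by
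$$
p(\tilde\rho)=\chi p_*+(1-\chi)\bar p,\qquad \tilde Q=\chi Q_*+(1-\chi)\bar Q .
$$
Then $\rho_0\le\tilde\rho\le\rho_1$. Condition $(E_\kappa)$ says that $t^{2a\kappa}p$ is nondecreasing. This is linear in $p$, so $\tilde\rho$ satisfies $(E_\kappa)$.

The set $D''=D'\cap B_{3R}$ is a bounded connected Lipschitz domain. For $v\in L^2(D'')$ with mean $\langle v\rangle$, solve the Neumann problem $\Delta\phi=v-\langle v\rangle$ in $D''$. Let $\mathcal Bv$ be $\nabla\phi$ extended by zero. Then
$$
\operatorname{div}\mathcal Bv=(v-\langle v\rangle)\mathbf 1_{D''},\qquad \|\mathcal Bv\|_{L^2}\le C\|v\|_{L^2}.
$$
Define
$$
\tilde{\mathbf Y}=(1-\chi)\bar{\mathbf Y}+\mathcal B(\nabla\chi\cdot\bar{\mathbf Y}).
$$
Now define $q$, $\mathbf Z$, and $b$ by (4.3), with tildes in place of bars. By (4.2), they satisfy (4.1) with
$$
\begin{aligned}
f&=\rho(t_0)-\tilde\rho+(1-\chi)\big(\bar\rho-\bar\rho(t_0)\big)-\langle\nabla\chi\cdot\bar{\mathbf Y}\rangle\mathbf 1_{D''},\\
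\mathbf G&=-t_0\big(\mathbf m(t_0)-(1-\chi)\bar{\mathbf m}(t_0)\big)-(\bar Q-Q_*)\nabla\chi
-\mathcal B\big(\nabla\chi\cdot(\nabla\bar Q-t_0\bar{\mathbf m}(t_0))\big).
\end{aligned}
$$

**Step 2. Decay of the integrated variables.** Conservation of mass for $\bar U$ gives
$$
\int_{D''}\nabla\chi\cdot\bar{\mathbf Y}=-\int_D\chi\,(\bar\rho-\bar\rho(t_0))=O(1).
$$
Hence $f$ is uniformly bounded in $B_{3R}$. Outside $B_{3R}$, it equals $\rho(t_0)-\bar\rho(t_0)$. Thus $\|f\|_{L^2}\le C$.

For large $t$, (2.2) gives $|\bar p-p_*|+|\nabla_{\mathbf x}\bar p|\le Ct^{-\alpha}$ on the support of $\nabla\chi$. On bounded time intervals, $\nabla\bar Q$ is bounded in $L^2_{loc}$ by (4.2). Integrating in time, we find $\|\mathbf G\|_{L^2}\le Ct^{2-\alpha}$.

Since $X(t_0)=0$, Lemma 4.1 yields
$$
\|t^{-2}q(t)\|_{L^2(D')}+\|\mathbf Z(t)\|_{L^2(D')}
\le Ct^{\kappa-2}\int_{t_0}^ts^{2-\kappa-\alpha}\,ds\le Ct^{1-\lambda}. \tag{5.1}
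$$
If $D'=D$, we use (4.3)–(4.4) instead and obtain (5.1) with $\alpha$ replaced by $1$. In either case, (2.11) follows.

**Step 3. Convergence at each time.** Let $t\ge2t_0$, $0<h\le1$, and $t_\pm=(1+h)^{\pm1}t$. By $(E_\kappa)$ and boundedness, both $p=p(\rho)$ and $\bar p$ decrease by at most $Ch$ between any two times in $[t_-,t_+]$. Consequently, for a suitable $C$, the function
$$
S:=\bar p(t_+)-\bar p(t_-)+Ch
$$
is nonnegative on $D$, and on $D\setminus B_{3R}$ we have
$$
\begin{aligned}
(p-\bar p)(t)&\le(p-\bar p)(s)+S &&\text{for } t\le s\le t_+,\\
(p-\bar p)(t)&\ge(p-\bar p)(s)-S &&\text{for } t_-\le s\le t .
\end{aligned}
$$
Average these inequalities with respect to $s\,ds$, and use $q_t=t(p-\bar p)$:
$$
|(p-\bar p)(t)|\le\frac{C}{ht^2}\big(|q(t_-)|+|q(t)|+|q(t_+)|\big)+S . \tag{5.2}
$$
By self-similarity,
$$
\int_{D\cap B_{Lt}}\bar p(t_\pm)\,d\mathbf x=t_\pm^2\int_{D\cap B_{Lt/t_\pm}}\bar p\,d\boldsymbol\xi .
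$$
Hence $\int_{D\cap B_{Lt}}S\le Cht^2$. Now integrate (5.2), using (5.1), the Cauchy–Schwarz inequality, and $|\rho-\bar\rho|\le C|p-\bar p|$:
$$
\frac1{t^2}\int_{D\cap(B_{Lt}\setminus B_R)}|\rho(t)-\bar\rho(t)|\,d\mathbf x\le C\Big(\frac{t^{-\lambda}}h+h+t^{-2}\Big).
$$
For large $t$, the choice $h=t^{-\lambda/2}$ gives (2.10). This completes the proof of Theorem 2.5. ∎

## 6. Linear Stability of the Shock Diffraction Solution

Part (i) also gives stability of the linearized problem, with no one-sided condition on the perturbation.

Let $\Psi$ be the potential from Lemma 2.4, and let $W=\int_0^t\Psi\,ds$. Then
$$
W_{tt}=p(\rho|_{t=0}+\Delta W)-p_0,
$$
and $W$ vanishes on the diffracted shock together with its first derivatives. A displacement of the shock therefore changes $W$ there only at second order. The linearized free boundary problem is thus
$$
w_{tt}=c^2(\bar\rho)\Delta w\ \ \text{in }t\Omega,\qquad
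w=0\ \ \text{on }t\Gamma_{shock},\qquad
\partial_{\mathbf n}w=0\ \ \text{on the walls}. \tag{6.1}
$$

**Proposition 6.1.** *Let $w$ solve (6.1) for $t\ge1$. Assume that, on each bounded time interval, $w$ vanishes near the sonic arc, is $C^2$ up to the boundary away from the corner, and has $\nabla w$, $\nabla w_t$, $w_t$, and $w_{tt}$ in $L^2$. Then $v=w/t$ satisfies*
$$
\frac d{dt}\int_{t\Omega}\Big(\frac{v_t^2}{c^2}+|\nabla v|^2\Big)d\mathbf x\le-\frac2t\int_{t\Omega}\frac{v_t^2}{c^2}\,d\mathbf x .
$$

*Proof.* We have $v_{tt}+2v_t/t=c^2\Delta v$ and $(c^{-2})_t=K/(tc^2)$. The shock has normal speed $\sigma$, so $v_t=-\sigma\,\partial_{\mathbf n}v$ on it. Multiplying the equation by $2v_t/c^2$ shows that the left-hand side equals
$$
-\int_{t\Omega}\frac{4-K}{t}\,\frac{v_t^2}{c^2}\,d\mathbf x
-\int_{t\Gamma_{shock}}\sigma\Big(1-\frac{\sigma^2}{c^2}\Big)(\partial_{\mathbf n}v)^2\,ds .
$$
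The claim follows from $K\le2$ and $\sigma<c$. ∎

The same energy, evaluated on the background $W/t$, is a positive multiple of $t^2$. Linear perturbations therefore decay at least like $t^{-1}$ relative to the background, for every wedge angle and shock strength.

## Appendix: Proof of Lemma 2.3

We regard (2.4) as a linear equation for $\Pi$. Its coefficients are $C^\alpha$, and it is uniformly elliptic away from $\overline{\Gamma_{sonic}}$. By the Neumann condition, it is preserved under even reflection in $\theta$ across either wall. Interior estimates [10, Theorem 8.32] and bootstrapping give smoothness in $\Omega$ and up to the open wall segments.

On unit squares in the reflected strip, the oscillation of $\Pi$ is $O(e^{\alpha z})$ as $z\to-\infty$, and the coefficients are bounded in $C^\alpha$. The same interior estimate gives $|\Pi_z|+|\Pi_\theta|\le Ce^{\alpha z}$. This proves (2.2).

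On the shock, $\sigma^2(\bar\rho)=r_s^2/(1+\ell^2)$, and $\sigma$ has a positive derivative. So (D1) shows that the boundary values of $\Pi$ belong to $C^{1,\alpha}([\theta_w,\theta_1))$. Their derivative vanishes at $\theta_w$, because $\ell(\theta_w)=0$.

After even reflection across the lower wall, $\Pi$ is therefore a continuous solution with $C^{1,\alpha}$ Dirichlet data on a $C^{2,\alpha}$ curve passing through $P_2$. The local boundary regularity theory for the Dirichlet problem [10, §8.11] shows that $\Pi$, and hence $\bar\rho$, is $C^{1,\alpha}$ up to $\Gamma_{shock}\cup\{P_2\}$. ∎
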